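\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\PR}{{\mathcal R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-landing hairs for every exponential map\\ with asymptotic value in the Julia set}
\author{Claude}
\date{Autonomous unpublished manuscript}

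\begin{document}
\maketitle

\begin{abstract}
Let $E_\kappa(z)=e^z+\kappa$. We prove that if the asymptotic value $\kappa$ lies in the Julia set, then $E_\kappa$ has uncountably many hairs that limit on themselves. This settles a conjecture made by Rempe in 2007. Earlier constructions required a hair that reaches, or accumulates at, the asymptotic value. It follows that all hairs of an exponential map land if and only if the map has an attracting or parabolic cycle, and that the same condition characterizes the maps whose escaping set embeds in a straight brush. The main step is to show that $\kappa$ is approached by hairs whose addresses obey a uniform bound. We obtain it by counting periodic points of the polynomials $(1+z/d)^d+c$.
\end{abstract}

\bigskip
\noindent
{\bf Keywords:} Exponential family, Julia set, non-landing hairs, Multibrot sets.

\bigskip
\noindent
{\bf Mathematics Subject Classification (2020):} 37F10, 37F20.

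\section{Introduction}\label{sec:intro}

The \emph{Julia set} $\J(f)$ of a transcendental entire map $f$ consists of the points near which the iterates of $f$ fail to be normal. The \emph{escaping set} $\I(f)$ consists of the points whose orbits tend to infinity. For the exponential maps
\[
E_\kappa(z)=e^z+\kappa,\qquad \kappa\in\C,
\]
the escaping set is organized into curves called \emph{hairs} or \emph{dynamic rays}, \cite{DK,SZ1}. A hair is an injective curve $g:(t_0,\infty)\to\C$ that tends to infinity as $t\to\infty$. It \emph{lands} if $g(t)$ has a limit in the Riemann sphere as $t\to t_0$. At the other extreme, it \emph{limits on itself} if each of its points is an accumulation point of $g(t)$ as $t\to t_0$.

In this paper we determine the parameters for which all hairs land. The only singular value of $E_\kappa$ is the asymptotic value $\kappa$. It lies outside the Julia set exactly when $E_\kappa$ has an attracting or parabolic cycle, and then every hair lands (\cite{BDD}, \cite[Corollary 9.3]{R1}). So the question concerns the maps with $\kappa\in\J(E_\kappa)$.

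Devaney \cite{D} discovered indecomposable continua in the dynamics of $E_\kappa$ for real $\kappa>-1$. For these parameters Devaney and Jarque \cite{DJ} found hairs that limit on themselves. Postsingularly finite examples are due to Schleicher (see \cite{R2}) and to Devaney, Jarque and Moreno Rocha \cite{DJM}. Garijo, Jarque and Moreno Rocha \cite{GJM} carried the construction to the family $a(z-(1-a))e^{z+a}$. The mechanism is always the same. If a hair passes very close to the asymptotic value, its preimage travels far to the left. The next preimage therefore folds back far to the right, and further pullbacks press this fold against the tail of the hair. Finer properties of such examples are studied in \cite{FZ,O,HOP}.

The most general results are those of Rempe \cite{R2}. He showed that uncountably many hairs limit on themselves whenever $\kappa$ is \emph{accessible}, that is, lies on a hair or is the landing point of one. This holds when $\kappa$ escapes \cite{SZ1}, and when $\kappa\in\J(E_\kappa)$ has a bounded orbit \cite{BL}. He also showed that if some hair accumulates at $\kappa$ or at $\infty$, then some hair accumulates on an entire hair \cite[Theorem 1.5]{R2}. In the paragraph preceding that theorem he conjectured that this last conclusion holds for \emph{every} $\kappa\in\J(E_\kappa)$. In the same direction, F\"orster, Rempe and Schleicher \cite[\S2]{FRS} expected that the escaping set of such a map is never a straight brush. Accessibility is not known in general, and little is known about the shape of hairs near $\kappa$ when, for instance, $E_\kappa$ has a Cremer point or is infinitely renormalizable.

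We prove both statements. Our main result is that \emph{for every $\kappa\in\J(E_\kappa)$, uncountably many hairs of $E_\kappa$ limit on themselves} (Theorem~\ref{thm:main}). Hence \emph{all hairs of $E_\kappa$ land if and only if $E_\kappa$ has an attracting or parabolic cycle} (Corollary~\ref{cor:main}).

We use the folds and targets of \cite{DJ,DJM,GJM}. They can be fed with a sequence of hairs passing closer and closer to $\kappa$, in place of a single hair that reaches $\kappa$. Such a sequence always exists, since hairs are dense in the Julia set. The difficulty is that these hairs might spiral around $\kappa$ more and more. Their addresses could then grow so fast that the construction ends in an address that has no hair at all. We show that the sequence can be chosen with a uniform bound on the addresses (Theorem~\ref{thm:approach}).

To do so we approximate $E_\kappa$ by the polynomials $(1+z/d)^d+c$, following Devaney, Goldberg and Hubbard \cite{DGH}. We bound the angles of the parameter rays that meet a fixed disk, uniformly in $d$ (Proposition~\ref{prop:parameter}); compare the bounds for exponential parameter rays in \cite{R1,RS1}. We then count periodic points (Proposition~\ref{prop:key}), in the spirit of Goldberg and Milnor \cite{GM} and using itineraries as in \cite{SZ2}. The count shows that a ray near $c$ with too large an entry in its address has a preimage that is even nearer to $c$ and has a better address (Lemma~\ref{lem:step}).

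Section~\ref{sec:plane} describes the dynamical planes of $E_\kappa$ and of its polynomial approximants. Section~\ref{sec:near} contains the main technical work. In \S\ref{sec:targets} we set up targets and folds, and in \S\ref{sec:geometry} we prove the main results.

\bigskip
\noindent
\emph{Notation and terminology.}

$B_\varepsilon(x)$ is the open disk with center $x$ and radius $\varepsilon$, and $\T=\R/\Z$.

$\Log$ and $\Arg$ are principal branches. Closures are taken in $\C$ unless stated otherwise.

$F(t)=e^t-1$. A sequence $(a_n)$ of nonnegative numbers is \emph{exponentially bounded} if $a_n\le F^n(x)$ for some $x>0$ and all $n$. This property is preserved by sums, products, partial sums, partial products, exponentiation and shifts of the index.

\section{Dynamical planes of $E_\kappa$ and its approximants}\label{sec:plane}

Escaping parameters are covered by \cite{R2}. So, until the end of \S\ref{sec:targets}, we fix $E=E_\kappa$ with
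\[
\kappa\in\J(E)\setminus\I(E).
\]
We put $A=|\kappa|+3$ and $\Delta=\{c\in\C:|c|\le A\}$.

\subsection{Hairs and addresses}

An \emph{address} is a sequence $s=s_1s_2\ldots$ of integers, and $\sigma$ is the shift. Let
\[
t_s^*=\sup_{k\ge1}F^{-(k-1)}(2\pi|s_k|),\qquad t_s=\limsup_{k\to\infty}F^{-(k-1)}(2\pi|s_k|).
\]
Bounded addresses have $t_s=0$. We quote the following from \cite{SZ1}, in the form given in \cite[Propositions 2.1 and 3.1]{R2}.

\begin{Theorem}[Schleicher and Zimmer, 2003]\label{thm:SZ}
For every address $s$ with $t^*_s<\infty$ there is an injective curve $g_s:(t_s,\infty)\to\I(E)$, the hair with address $s$. Different hairs are disjoint, $E(g_s(t))=g_{\sigma s}(F(t))$, and
\begin{equation}\label{eq:asymp}
|g_s(t)-t-2\pi is_1|<e^{-t/2}\qquad\text{for } t\ge 2t_s^*+\log^+|\kappa|+4 .
\end{equation}
\end{Theorem}

Thus $g_s(t)$ is the continuous logarithm of $g_{\sigma s}(F(t))-\kappa$ whose imaginary part tends to $2\pi s_1$. In particular, adding $j$ to $s_1$ translates the hair by $2\pi ij$.

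\subsection{The polynomials $(1+z/d)^d+c$}

For $d\ge3$ let $P(z)=P_{d,c}(z)=(1+z/d)^d+c$. Its critical point is $-d$ and its critical value is $c$. With $a=d^{-1/(d-1)}$, the substitution $w=a(1+z/d)$ conjugates $P$ to $w^d+a(1+c/d)$. So the theory of Multibrot sets applies, with no change of angles.

We write $R(\theta)$ for the dynamic ray and $\PR(\theta)$ for the parameter ray of angle $\theta\in\T$. Thus $c\in\PR(\theta)$ means that $c\in R(\theta)$ for $P_{d,c}$. A ray is \emph{smooth} if it does not run into the critical point or one of its iterated preimages. A \emph{tail} is the part of a ray from one of its points, included, to infinity. We measure angles by
\[
\|\theta\|=d\cdot\dist(\theta,\Z).
\]

We need the following classical facts. For (a) see \cite[Theorem 18.11]{M}, for (b) see \cite[Appendices A and B]{GM}, and for (c) see \cite{EMS}, in particular \S4.

\begin{Theorem}\label{thm:classical}
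\begin{enumerate}
\item[(a)] If the Julia set of $P$ is connected, every repelling periodic point is the landing point of a periodic ray.
\item[(b)] Let $\theta$ be periodic under multiplication by $d$. If $c\notin\PR(d^i\theta)$ for all $i$, then $R(\theta)$ is smooth and lands at a repelling or parabolic periodic point. In the repelling case, for nearby parameters it lands at the continuation of that point.
\item[(c)] Let $W$ be a hyperbolic component of period $n$, let $Q$ be the polynomial at its center, and let $\Omega_1$ be the Fatou component of $Q$ containing the critical value. Each of the $d-1$ fixed points of $Q^n$ on $\partial\Omega_1$ is the landing point of a ray of period $n$. Call the angles of the parameter rays of period $n$ that land on $\partial W$ the \emph{angles of $W$}. The dynamic rays of $Q$ with these angles land at the above fixed points, at least one at each. Every angle of exact period $n$ is an angle of some such $W$.

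The multiplier maps $\overline W$ onto the closed unit disk with degree $d-1$, and is branched only at the center. The parameter rays at the angles of $W$ land at points of multiplier $1$, at most two at each.
\end{enumerate}
\end{Theorem}

Rotation about $-d$ by $2\pi/d$ takes $R(\theta)$ to $R(\theta+1/d)$. Hence
\begin{equation}\label{eq:together}
\|\theta-\theta'\|\le1\quad\text{if $R(\theta)$ and $R(\theta')$ land at a common point other than $-d$,}
\end{equation}
since otherwise this pair of rays would cross its rotated copy.

Let $G(x)=e^x+A$. For $c\in\Delta$ we have
\[
|P(z)|\le G(|z|),\qquad |P'(z)|=|P(z)-c|^{1-1/d}\le e^{|z|}.
\]
A non-repelling cycle therefore has a point with $|z-c|\le1$. So for $c\in\Delta$,
\begin{equation}\label{eq:cycle}
\text{every non-repelling cycle of period at most $n$ lies in } \{|z|\le G^n(A+1)\}.
\end{equation}

\begin{Definition}
$P_{d,c}$ is \emph{$N$-admissible} if $c\in\Delta$, all cycles of period at most $N$ are repelling, and either the Julia set is connected or $c\in\PR(\theta)$ for an angle $\theta$ with dense orbit in $\T$.
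\end{Definition}

For such a polynomial all rational rays are smooth and avoid the critical orbit.

\begin{Lemma}\label{lem:landing}
If $P$ is $N$-admissible, every periodic point of period at most $N$ is the landing point of a periodic ray.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:classical}(a) we may assume that $c\in\PR(\theta)$, where $\theta$ has dense orbit. The argument is standard; compare \cite{LP}. The rays of angles $(\theta+j)/d$ end at the critical point and cut the plane into $d$ sectors. Points of the Julia set are determined by their itineraries, and a smooth ray lands at the point that has the same itinerary as the ray.

Given an itinerary of period $k$, let $Y$ be the set of angles that follow it through the closed arcs between the preimages of $\theta$. Each closed arc maps onto $\T$, so $Y$ is nonempty and compact and $d^kY=Y$. The itinerary of $\theta$ contains every finite word, so $Y$ contains no iterated preimage of $\theta$. Thus multiplication by $d^k$ is an expanding homeomorphism of $Y$. By \cite[Lemma 18.8]{M}, $Y$ is finite, and so it consists of periodic angles.
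\end{proof}

\begin{Lemma}\label{lem:admissible}
For every $N$ there are parameters $c_d\to\kappa$ such that $P_{d,c_d}$ is $N$-admissible for all large $d$.
\end{Lemma}

\begin{proof}
$E$ has no attracting cycle. If it has an indifferent one, then $\kappa$ lies in the bifurcation locus, where escaping parameters are dense (\cite{EL,RS2}). In any case, there are parameters $\kappa'$ arbitrarily close to $\kappa$, possibly equal to it, for which all cycles of $E_{\kappa'}$ are repelling.

Since $P_{d,\kappa'}\to E_{\kappa'}$ locally uniformly, (\ref{eq:cycle}) shows that for large $d$ all cycles of $P_{d,\kappa'}$ of period at most $N$ are repelling. This condition is open in the parameter, and angles with dense orbit are dense in $\T$. So for large $d$ there are $N$-admissible parameters arbitrarily close to $\kappa'$.
\end{proof}

\subsection{From rays to hairs}

Let $m\ge A+4$ be an integer and let $\HH=\{\im z\ge m\}$. From now on $d\ge4m+2$. For $c\in\Delta$, the maps
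\[
\Lambda(z)=\Log(z-\kappa)+2\pi im,\qquad
\Lambda_{d,c}(z)=d\Big(\exp\frac{\Log(z-c)+2\pi im}{d}-1\Big)
\]
are inverse branches of $E$ and $P_{d,c}$. They send $\HH$ into itself and have derivative at most $1/2$ in modulus. Let $p$ and $p_{d,c}$ be their fixed points. The orbit of $\kappa$ contains at most one fixed point, so we can fix $m$ such that it does not contain $p$.

Write $\overline m=mmm\ldots$. The hair $g_{\overline m}$ and the ray $R(m/(d-1))$ are obtained from their far parts by applying $\Lambda$ and $\Lambda_{d,c}$ repeatedly. So they lie in $\HH$ and land at $p$ and $p_{d,c}$. The points $\Lambda_{d,c}(im)$, and hence the points $p_{d,c}$, are bounded uniformly in $d$ and $c\in\Delta$. Fix $\rho\ge1$ with $|p_{d,c}-c|<\rho$ for all of them, and put
\[
H_n=G^n(A+\rho)+2 .
\]
This sequence is exponentially bounded.

\begin{Definition}
An address is \emph{basic} if it ends in $\overline m$. For a basic address $s$ we put $\theta(s)=\sum_{i\ge1}s_id^{-i}$ and $R_s=R(\theta(s))$.
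\end{Definition}

The number $\theta(s)$ is rational, and $d\,\theta(s)=s_1+\theta(\sigma s)$.

\begin{Lemma}\label{lem:convergence}
Let $c_d\to\kappa$ and let $s$ be basic. For large $d$ the ray $R_s$ of $P_{d,c_d}$ is smooth. Its closure in the sphere converges to that of $g_s$ in the Hausdorff metric.
\end{Lemma}

\begin{proof}
For real $x\ge0$ and $y$, put $v=d(e^{x/d}-1)\ge x$. Then
\begin{equation}\label{eq:far}
\big|d\big(e^{(x+iy)/d}-1\big)-v\big|\le|y|\,(1+v/d).
\end{equation}
We argue by induction on the number of entries preceding $\overline m$. We prove at the same time that $g_s$ lands at an iterated preimage of $p$, and that $|\Arg z|\le1$ for $z\in R_s$ whenever $|z|$ and $d$ are large.

Let $s=\overline m$. The bound on the argument follows from (\ref{eq:far}). If $z$ is a finite limit point of the rays $R_s$, then $z=\Lambda^k(E^k(z))$ and $E^k(z)\in\Lambda(\HH)$ for all $k$. The set $\Lambda(\HH)$ lies in a right half strip, hence within bounded distance of $g_s$. As $\Lambda$ contracts, $z\in\overline{g_s}$. So every Hausdorff limit is a subcontinuum of the arc $\{p\}\cup g_s\cup\{\infty\}$. It contains both endpoints, and so it is the whole arc.

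Now assume the claims for $\sigma s$. Then $\kappa\notin\overline{g_{\sigma s}}$. For large $\rho'$ there is a continuous logarithm $\ell$ of $z-\kappa$ on a neighborhood of
\[
\overline{g_{\sigma s}}\cup\{|z|\ge\rho',\ |\Arg z|\le1\}
\]
that is principal on the second set. For large $d$ the ray $R_{\sigma s}$ lies in this neighborhood, at a definite distance from $\kappa$. Hence $R_s$ is smooth, and it is the image of $R_{\sigma s}$ under
\[
z\mapsto d\Big(\exp\frac{\ell_d(z)+2\pi is_1}{d}-1\Big),\qquad \ell_d(z)=\ell(z)+\Log\frac{z-c_d}{z-\kappa}.
\]
These maps converge locally uniformly to $\ell+2\pi is_1$, which takes $g_{\sigma s}$ to $g_s$. By (\ref{eq:far}), they take far points of $R_{\sigma s}$ to far points with $|\Arg z|\le1$. The claims for $s$ follow.
\end{proof}

\section{Hairs near the asymptotic value}\label{sec:near}

The goal of this section is Theorem~\ref{thm:approach}. All sequences of constants defined below depend only on $\kappa$, and not on $d$.

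\subsection{Parameter rays that meet $\Delta$}

We will use twice that
\begin{equation}\label{eq:arg}
|\Arg(1+z/d)|\le\pi|z|/(2d)\qquad\text{for }|z|<d.
\end{equation}

\begin{Lemma}\label{lem:periodic}
If $\theta$ has period $n$ and $\PR(\theta)$ meets $\Delta$, then $\|d^i\theta\|\le H_n$ for all $i$.
\end{Lemma}

\begin{proof}
Let $c\in\PR(\theta)\cap\Delta$. Follow the $n$ rays $R(d^i\theta)$ from infinity, with a common decreasing potential, until one of them first meets $\overline{B_\rho(c)}$. Say that $R(x)$ does so at the point $z$. This happens before the potential drops below that of $c$, so no ray has met a precritical point yet.

The tail of $R(dx)$ starting at $P(z)$ avoids $\overline{B_\rho(c)}$. It is contained in, or disjoint from, the ray $R_{\overline m}$, which joins $B_\rho(c)$ to infinity inside the half plane $\im(w-c)>0$. So a continuous argument of $w-c$ oscillates by at most $3\pi$ along this tail. Since $P(w)-c=(1+w/d)^d$, the argument of $1+z/d$ is within $3\pi/d$ of $2\pi x$. By (\ref{eq:arg}) we get $\|x\|\le|z|+2$, an inequality which is trivial if $|z|\ge d$.

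The same reasoning applies to the point $P^i(z)$ on $R(d^ix)$. It gives $\|d^ix\|\le G^i(A+\rho)+2\le H_n$ for $0\le i<n$.
\end{proof}

Put $T_0=0$ and $T_n=T_{n-1}+3nH_n+9$.

\begin{Proposition}\label{prop:parameter}
If $\PR(\theta)$ meets $\Delta$, then $\|d^{n-1}\theta\|\le T_n$ for all $n\ge1$.
\end{Proposition}

\begin{proof}
Suppose the inequality first fails at $n$. Then $T_n<d/2$. We construct a curve that avoids $\Delta$ and separates $\PR(\theta)$ from $\PR(0)$. This is absurd, since $1\in\PR(0)\cap\Delta$.

Choose $\beta$ with $d^n\beta=\beta$ within $d^{-n}$ of $\theta$. Then
\[
\|d^i\beta\|\le T_{n-1}+1\quad(0\le i\le n-2),\qquad \|d^{n-1}\beta\|>T_n-1 .
\]
So $\beta$ has exact period $n$ and is an angle of a hyperbolic component $W$. Let $Q$ be its center. Let $\Omega_1,\ldots,\Omega_n$ be the cycle of bounded Fatou components of $Q$, with $-d\in\Omega_n$. The ray $R(d^{i-1}\beta)$ lands on $\partial\Omega_i$. By symmetry, all rays with angles in $Z=d^{n-1}\beta+\frac1d\Z$ land on $\partial\Omega_n$.

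Let $J$ be the largest closed arc in $\{\|x\|\ge T_{n-1}+3\}$ with endpoints in $Z$. It contains $\{\|x\|\ge T_{n-1}+4\}$. The two rays at its endpoints and an arc through $\Omega_n$ bound a closed region $Y$ containing the rays with angles in $J$. For $i<n$, the connected set $\Omega_i\cup\overline{R(d^{i-1}\beta)}$ misses $\partial Y$ by (\ref{eq:together}), and so it lies outside $Y$.

Hence $Y$ contains no critical value of $Q^{n-1}$, and the inverse of the homeomorphism $Q^{n-1}:\overline{\Omega_1}\to\overline{\Omega_n}$ continues over $Y$. On angles, this branch maps $J$ affinely onto an arc $J_1$. Every angle $\beta'$ of $W$ with $d^{n-1}\beta'\in J$ lies in $J_1$. In particular $\beta\in J_1$, and therefore $\theta\in J_1$. Also $0\notin J_1$.

Consider the two arcs of length $(2nH_n+5)/d$ that adjoin $d^{n-1}\theta$ on either side. They lie in $J$, and $\|x\|>H_n$ on them. In the B\"ottcher coordinate of $\Omega_n$, the landing points of the rays with angles in $Z$ are $d$ equally spaced points, and the boundary fixed points of $Q^n$ are $d-1$ equally spaced points. Each of the two arcs contains at least $2nH_n+3$ consecutive components of $\T\setminus Z$. So its interior contains more than $2nH_n$ angles $d^{n-1}\beta'$, with $\beta'$ an angle of $W$. By Lemma~\ref{lem:periodic}, the corresponding parameter rays $\PR(\beta')$ avoid $\Delta$.

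Each of these rays lands at the end of one of the $d-1$ \emph{internal rays} of $W$, by which we mean the closed arcs from the center along which the multiplier runs through $[0,1]$. If $x_1,\ldots,x_n$ is the attracting cycle, its multiplier is $\nu^{d-1}$, where $\nu=\prod_i(1+x_i/d)$. So $\nu$ maps $W$ conformally onto the unit disk, and the internal rays are given by $\arg\nu=2\pi l/(d-1)$, $l\in\Z$. On $\overline W\cap\Delta$ we have $\nu\ne0$ and $|\Arg\nu|\le\pi nH_n/(2d)$, by (\ref{eq:cycle}) and (\ref{eq:arg}). Thus at most $nH_n$ internal rays meet $\Delta$. They account for at most $2nH_n$ angles of $W$.

Consequently, on each side of $\theta$ in $J_1$ there is an angle of $W$ whose parameter ray and internal ray both avoid $\Delta$. The union of these rays contains the required curve.
\end{proof}

\begin{Corollary}\label{cor:satellite}
Let $P$ be $n$-admissible and let $k\le n$. Suppose that a periodic ray $R(a)$ lands at a fixed point of $P^k$ and that $d^ka\ne a$. Then $\|d^ia\|\le T_n+1$ for all $i$.
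\end{Corollary}

\begin{proof}
The distinct rays $R(a)$ and $R(d^ka)$ land together at a repelling point. The polynomial $P_{d,-2}$ has an attracting fixed point in $[-2,-1]$. So its Julia set is a Jordan curve, and no two of its rays land together.

Join $c$ to $-2$ by a path in $\Delta$ that, after its initial point, avoids the countably many parabolic parameters. By Theorem~\ref{thm:classical}(b), the path meets $\PR(\theta)$ for some $\theta$ in the orbit of $a$. By Proposition~\ref{prop:parameter}, $\|d^i\theta\|\le T_n$ for $0\le i<k$. Every ray in the orbit of $R(a)$ lands together with one of these $k$ rays $R(d^i\theta)$. Now apply (\ref{eq:together}).
\end{proof}

\subsection{Legs and sectors}

Put $\lambda_h=\prod_{0\le j<h}\exp G^j(A+1)$. If $\alpha$ is a segment of length at most $1$ starting at $c\in\Delta$, then the curve $P^h(\alpha)$ has length at most $\lambda_h$. Define integers $M_0=m$ and
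\[
D_n=4+\Big\lceil\sum_{0\le h<n}\lambda_h\Big\rceil,\qquad K_n=M_{n-1}+\lceil T_n\rceil+4,\qquad M_n=K_n+D_n+1 .
\]
The sequence $(M_n)$ is increasing and exponentially bounded. We call a position $i$ \emph{bad} for an address $r$ if $|r_i|>M_i$.

In this subsection and the next we fix an integer $b\ge m$, a degree
\begin{equation}\label{eq:degree}
d\ge\max\{20b,\ 2G^b(A+1)\},
\end{equation}
and a $b$-admissible polynomial $P=P_{d,c}$. All addresses are basic and have entries of modulus at most $b$. They satisfy $|\theta(r)|<1/10$, and different addresses have different angles. Bad positions are smaller than $b$.

\begin{Definition}
Let $z\in R_r$ with $|z-c|\le1$. Let $\alpha$ be the segment $[c,z]$, and let $\omega$ be the tail of $R_r$ starting at $z$. We call $(r,z)$ a \emph{leg} if
\[
\omega\cap\alpha=\{z\}\qquad\text{and}\qquad P^i(\omega)\cap\alpha=\emptyset\quad\text{for all } i\ge1 .
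\]
\end{Definition}

Let $(r,z)$ be a leg such that $r$ has a bad position, and let $\eta=\alpha\cup\omega$. This is an arc from $c$ to infinity. So $P^{-1}(\eta)$ is a star with center $-d$, which cuts the plane into $d$ open \emph{sectors} $S_j$, $j\in\Z/d\Z$. We label them so that rays with angles between $(j+\theta(r))/d$ and $(j+1+\theta(r))/d$ have a tail in $S_j$. Let $L_j:\C\setminus\eta\to S_j$ be the inverse branches of $P$.

A tail whose image avoids $\eta$ lies in one sector. A tail whose image is contained in $\omega$ lies in the closure of a sector. Comparing angles, we find for $w\in\Z$ and $|x|<1/2$:
\begin{equation}\label{eq:label}
\text{if a tail of $R\big((w+x)/d\big)$ lies in $\overline{S_j}$, then $w\equiv j$ or $j+1\pmod d$.}
\end{equation}
Since $r\ne\overline m$, the address $r$ is not periodic. So $P^i(\omega)$ avoids $\eta$ for $i\ge1$, and
\begin{equation}\label{eq:omega}
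P^{i-1}(\omega)\subset S_{r_i}\quad\text{or}\quad P^{i-1}(\omega)\subset S_{r_i-1}\qquad(i\ge1).
\end{equation}

The images of $\alpha$ may cross $\alpha$ itself. The next lemma shows that such crossings have a limited effect. It rests on the classical bound for winding in terms of total curvature, which was applied to exponential hairs in \cite{FS}.

\begin{Lemma}\label{lem:variation}
Let $1\le i\le b$, and let $[x,y]\subset\alpha$ be a segment none of whose interior points is mapped into $\omega$ by $P^i$. If $P^{i-1}(x)\in\overline{S_j}$ and $P^{i-1}(y)\in\overline{S_{j'}}$, then $j$ and $j'$ are at distance at most $D_i$ in $\Z/d\Z$.
\end{Lemma}

\begin{proof}
By (\ref{eq:degree}), $P^h(\alpha)$ lies in $\{|u|\le d/2\}$ for $h\le b$. Away from $-d$ only adjacent closed sectors meet, so we may assume $x\ne y$.

Let $\phi(w)$ be a continuous argument of $w-z$ on $\C\setminus\omega$. Then $\phi(w)+\Arg\frac{w-c}{w-z}$ is a continuous argument of $w-c$ on $\C\setminus\eta$. The function
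\[
\iota(u)=\frac1{2\pi}\Big(d\arg(1+u/d)-\phi(P(u))\Big)\in\R/d\Z
\]
is continuous wherever $u\ne-d$ and $P(u)\notin\omega$. For a suitable choice of $\phi$, it is within $1/2$ of $l$ at all such points of $\overline{S_l}$, for every $l$.

Let $\gamma_h$ be the image of the open segment $(x,y)$ under $P^h$, as a parametrized curve. For $h\le i$ it is regular, and $d\arg(1+\gamma_h/d)$ has total variation at most $2\lambda_h$. Since
\[
\arg\gamma_{h+1}'=\arg\gamma_h'+(d-1)\arg(1+\gamma_h/d),
\]
the tangent direction $\tau=\arg\gamma_i'$ has total variation at most $2\Sigma$, where $\Sigma=\sum_{h<i}\lambda_h$.

Along $\gamma_i$ we have $\phi'=|\gamma_i'|\sin(\tau-\phi)/|\gamma_i-z|$. So the function $\dist(\tau-\phi,2\pi\Z)$, which takes values in $[0,\pi]$, has derivative at most $|\tau'|-|\phi'|$ almost everywhere. Hence $\phi$ varies by at most $2\Sigma+\pi$ along $\gamma_i$, and $\iota$ varies by at most $\Sigma+1/2$ along $\gamma_{i-1}$. Near the two ends of $\gamma_{i-1}$, the function $\iota$ is within $3/2$ of $j$ and of $j'$, respectively. The lemma follows.
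\end{proof}

\subsection{Counting periodic points}

\begin{Proposition}\label{prop:key}
Let $(r,z)$ be a leg, and let $n$ be the first bad position of $r$. Then $P^{n-1}(\alpha)$ meets $\overline{S_j}$ for some $|j|\le K_n$.
\end{Proposition}

\begin{proof}
Put $K=K_n$ and
\[
S=\bigcup_{|j|\le K}S_j,\qquad I=\Big(\frac{\theta(r)-K}{d},\ \frac{\theta(r)+K+1}{d}\Big)\subset\T .
\]
The arc $I$ contains $\{\|x\|\le K-1\}$ and is contained in $(-1/10,1/10)$. Suppose that the proposition is false. Then, by (\ref{eq:omega}),
\begin{equation}\label{eq:assume}
P^{n-1}(\eta)\cap\overline S=\emptyset .
\end{equation}
We will find $k\le n$ such that $P^k$ has fewer than $d^k$ fixed points. This is impossible, because all of them are repelling and hence simple.

\medskip
\noindent\emph{Step 1. An invariant set of rays.}
Let $\Theta$ be the set of rational angles whose orbits stay in $I$. Let $X$ be the closure of the union of their rays, so that $P(X)\subset X$.

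By (\ref{eq:assume}), $\theta(r)\notin\Theta$, so these rays avoid $\omega$. Suppose that one of their tails meets $\alpha$. Its images tend to infinity, so we may replace it by the last image that meets $\alpha$. Then this tail and each of its images lies in a single sector, which is part of $S$ because the angles are in $I$. So some point of $\alpha$ has its whole orbit in $S$, contrary to (\ref{eq:assume}).

Therefore the rays with angles in $\Theta$ avoid $\eta$, and so they lie in $S$. Thus $X\subset\overline S$. By (\ref{eq:assume}) and invariance, $X$ is disjoint from
\[
Y=\eta\cup P(\eta)\cup\dots\cup P^{n-1}(\eta),
\]
and also from $P^{-1}(\eta)$. Hence $X\subset S$. From the definition of $\Theta$ we get $L_j(X)\subset X$ for $|j|\le K$.

\medskip
\noindent\emph{Step 2. The components of $\C\setminus X$.}
In Steps 2 and 3 the word \emph{component}, used alone, refers to $\C\setminus X$. Let $U$ be the component containing $\eta$. Let $U_0$ be the one containing the connected set $\C\setminus S$. We claim:
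\begin{enumerate}
\item[(i)] $P$ maps each component $V\ne U_0$ homeomorphically onto a component;
\item[(ii)] $P(U_0\cap\overline S)\subset U$.
\end{enumerate}
Indeed, for $|j|\le K$ the map $P:S_j\to\C\setminus\eta$ is a homeomorphism taking $X\cap S_j$ onto $X$. If $V\ne U_0$, then $\overline V$ lies in one such sector, which gives (i). If $V\ne U$, then $\overline V$ avoids $\eta$. So $L_j(V)$ is a component contained in $S_j$, and hence different from $U_0$. Together with $P(\partial S)\subset\eta$, this gives (ii).

Call a rational angle an \emph{end} of a component if its ray has a tail in that component. Rational angles outside $I$ are ends of $U_0$. Angles in $\Theta$ are not ends.

By (i) and (\ref{eq:assume}), there is a least $k$ with $1\le k\le n$ and $P^{k-1}(U)=U_0$. Choose a non-periodic rational angle in $(1/3,2/3)$. Pulling it back by the homeomorphism $P^{k-1}:U\to U_0$ gives a non-periodic end $\xi$ of $U$ with $d^{k-1}\xi\in(1/3,2/3)$.

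The $d$ preimages of $\xi$ cut $\T$ into open arcs of length $1/d$, which we call \emph{cells}. From now on itineraries are taken with respect to the cells. They are defined for $\xi$ and for all periodic angles.

Let $\eta'\subset U$ be an arc from $c$ to infinity that ends along $R(\xi)$. The star $P^{-1}(\eta')$ avoids $X$ and contains $-d$, so it lies in $U_0$. Therefore:
\begin{enumerate}
\item[(iii)] all ends of a component $V\ne U_0$ lie in one cell;
\item[(iv)] angles in $\Theta$ whose rays land together have the same itinerary.
\end{enumerate}
For $i\le k-2$, both $d^i\xi$ and $d^i\theta(r)$ are ends of $P^i(U)\ne U_0$, and the position $i+1$ is not bad. So (iii) gives
\begin{equation}\label{eq:xi}
\|d^i\xi\|\le M_{n-1}+2\qquad(0\le i\le k-2).
\end{equation}

\medskip
\noindent\emph{Step 3. If two periodic angles $a\ne a'$ in $\Theta$ have the same itinerary, and $R(a)$ lands at a repelling point, then $R(a')$ lands at the same point.}

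Let $A_i\subset I$ be the open arc between $d^ia$ and $d^ia'$ inside their common cell. Say that a component \emph{separates at time $i$} if it has one end in $A_i$ and another outside $\overline{A_i}$. We first show that this never happens.

If $V\ne U_0$ separates at time $i$, then by (iii) all four angles lie in one cell. Multiplication by $d$ preserves their cyclic order, so $P(V)$ separates at time $i+1$ by means of the image ends. The orbit of an end must leave $I$. So we may assume that $U_0$ separates at some time $i$.

Let $x\in A_i$ be an end of $U_0$. By (ii), $dx$ is an end of $U$. It lies in the arc $dA_i$, whose closure does not contain $\xi$. So $U$ separates at time $i+1$ by means of $dx$ and $\xi$. After $k-1$ further steps, $U_0$ separates at time $i+k$ by means of $d^kx$ and $d^{k-1}\xi$. Since $d^{k-1}\xi\notin I$, we have $d^kx\in A_{i+k}$. The intermediate angles $dx,\ldots,d^{k-1}x$ are ends of components other than $U_0$, so they lie in $I$. Repeating the argument shows that $x\in\Theta$, which is impossible for an end.

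We draw two conclusions. First, the preimages of $\theta(r)$ are ends of $U_0$. So for each $i$ the rays $R(d^ia)$ and $R(d^ia')$ lie in a common sector $S_{j_i}$, with $|j_i|\le K$.

Second, $Y$ is a finite union of curves that end along rational rays, and each connected component of $Y$ lies in a component of $\C\setminus X$. So no connected component of $Y$ tends to infinity on both sides of the pair $R(a),R(a')$. Hence these two rays, together with their landing points, lie in one connected component $O$ of $\C\setminus Y$.

For $|j|\le K$, the branch $L_j$ maps $\C\setminus Y$ into itself. Indeed, $L_j(y)\notin P^{n-1}(\eta)$ by (\ref{eq:assume}), and $L_j(y)\in P^i(\eta)$ with $i<n-1$ would give $y\in Y$. Let $q$ be a common period of $a$ and $a'$. Then $L_{j_0}\circ\dots\circ L_{j_{q-1}}$ preserves both rays. So it is a holomorphic self-map of the hyperbolic domain $O$ that fixes both landing points. One of them is an attracting fixed point of this map, and by the Schwarz lemma there is no other fixed point.

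\medskip
\noindent\emph{Step 4. Words whose last cell is not contained in $I$.}
Let $v$ be a word of $k$ cells whose last cell is not contained in $I$. On that cell $\|x\|>K-2$, so by (\ref{eq:xi}) it contains none of $\xi,\ldots,d^{k-2}\xi$. When we pull it back along $v$, we therefore never have to cut an arc at $\xi$. So the angles whose itinerary begins with $v$ form a single open arc $J_v$ of length $d^{-k}$. It contains at most one angle with $d^ka=a$.

Let $u$ be the word formed by the first $k$ cells in the itinerary of $\xi$. Its last cell is disjoint from $I$. The arc $J_u$ contains $\xi$, and multiplication by $d^k$ maps it onto $\T\setminus\{\xi\}$. If some $a\in J_u$ satisfied $d^ka=a$, the image of the subarc from $a$ to $\xi$ would contain that subarc, and hence $\xi$. So $J_u$ contains no such angle.

\medskip
\noindent\emph{Step 5. The count.}
By Lemma~\ref{lem:landing}, we can choose for each fixed point of $P^k$ a periodic angle $a$ whose ray lands there. Suppose that $d^ka\ne a$. Then $\|d^ia\|\le T_n+1\le K-2$ for all $i$, by Corollary~\ref{cor:satellite}. So $a$ belongs to $\Theta$, and so does every periodic angle with the same itinerary. By (iv), $a$ and $d^ka$ have the same itinerary. Thus in all cases the itinerary of $a$ is the repetition of a word $v(a)$ of length $k$.

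Suppose that two different fixed points, with angles $a$ and $a'$, give the same word. By Step 3, one of the angles is not in $\Theta$. By the previous paragraph, $d^ka=a$ and $d^ka'=a'$. Moreover, the word contains a cell that is not contained in $I$. Multiplying $a$ and $a'$ by a power of $d$ keeps them distinct, and lets us assume that this cell is the last one. This contradicts Step 4. So different fixed points give different words.

Finally, if $v(a)=u$, then $a\notin\Theta$ and so $d^ka=a$. This also contradicts Step 4. Hence $P^k$ has at most $d^k-1$ fixed points.
\end{proof}

\begin{Lemma}\label{lem:step}
Let $(r,z)$ be a leg, and let $n$ be the first bad position of $r$. Then there is a leg $(w_1\ldots w_jr,\,z')$ with $z'\in[c,z]$, $1\le j\le n$, and $|w_i|\le M_n$ for all $i$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{prop:key}, there is $x\in\alpha$ with $P^{n-1}(x)\in\overline{S_l}$ and $|l|\le K_n$. By (\ref{eq:omega}), $P^{n-1}(z)$ lies in a sector whose label is at distance at least $M_n-K_n>D_n$ from $l$. So $P^n(\alpha)$ meets $\omega$, by Lemma~\ref{lem:variation}.

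Let $j\ge1$ be least such that $P^j(\alpha)$ meets $\omega$. Let $y$ be a point of $\alpha\cap P^{-j}(\omega)$ that is nearest to $z$ if $j<n$, and nearest to $x$ if $j=n$. Note that $y\ne z$. Let $\omega'$ be the tail starting at $y$, so that $P^j(\omega')\subset\omega$.

For $1\le i<j$, the tail $P^i(\omega')$ avoids $\alpha$ by the minimality of $j$. It avoids $\omega$ because $r$ is not periodic. So for $1\le i\le j$, the tail $P^{i-1}(\omega')$ lies in a closed sector $\overline{S_{l_i}}$. If $i<n$, Lemma~\ref{lem:variation} applies to $[y,z]$, and with (\ref{eq:omega}) it lets us take $|l_i|\le M_i+1+D_i$. If $i=j=n$, it applies to the segment between $x$ and $y$, and lets us take $|l_n|\le K_n+D_n$. In both cases $|l_i|\le M_n-1$.

Applying (\ref{eq:label}) for $i=j,j-1,\ldots,1$, we see that $\omega'$ is a tail of $R_{w_1\ldots w_jr}$ with $w_i\in\{l_i,l_i+1\}$. All forward images of $\omega'$ avoid $\alpha\setminus\{z\}$, and hence $[c,y]$. So we may take for $z'$ the point of highest potential in $\omega'\cap[c,y]$.
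\end{proof}

\subsection{Back to the exponential map}

\begin{Theorem}\label{thm:approach}
There is $C\ge1$ such that, for every $\delta>0$, the disk $B_\delta(\kappa)$ meets a hair $g_r$ whose address is basic and satisfies $t_r^*\le C$.
\end{Theorem}

\begin{proof}
Since $(M_n)$ is exponentially bounded, there is $C\ge1$ with $t^*_r\le C$ for every address $r$ without bad positions. Let $0<\delta<1$.

The iterated preimages of a point of $g_{\overline m}$ lie on hairs with basic addresses, and they accumulate at $\kappa\in\J(E)$. So some $g_s$ with $s$ basic meets $B_{\delta/2}(\kappa)$. Put $b=\max_i|s_i|$, and take $c_d\to\kappa$ from Lemma~\ref{lem:admissible} with $N=b$. For large $d$, condition (\ref{eq:degree}) holds and, by Lemma~\ref{lem:convergence}, $R_s$ contains a point $z_0\in B_{\delta/2}(c_d)$.

Among the tail starting at $z_0$ and its forward images, take the last one that meets $[c_d,z_0]$. On it, take the intersection point of highest potential. This gives a leg whose address is one of the finitely many shifts of $s$.

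Now apply Lemma~\ref{lem:step} for as long as the address $r$ of the leg has a bad position. Let $\mu(r)$ be the largest modulus of an entry in a bad position, and let $q(r)$ be the first position where this modulus occurs. The new entries have modulus at most $M_n<\mu(r)$. The old entries move to the right, so those in good positions stay in good positions. Hence each step removes all bad positions, or decreases $\mu$, or keeps $\mu$ and increases $q$. Both numbers lie between $1$ and $b$. So the process stops after at most $b^2$ steps, each of which adds at most $b$ entries.

We obtain a ray $R_r$ that meets $B_{\delta/2}(c_d)$, where $r$ has no bad position and belongs to a finite set independent of $d$. One address $r$ occurs for infinitely many $d$. By Lemma~\ref{lem:convergence}, $g_r$ meets $B_\delta(\kappa)$.
\end{proof}

\section{Targets in the right half plane}\label{sec:targets}

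As in \cite{DJ,DJM,GJM}, a target is a region far to the right whose pullback along an address is a thin neighborhood of part of a hair. For $t_0>0$, we define the $n^{\rm th}$ \emph{target} as
\[
V_n=\bigcup_{t\ge t_0}B_{8n}\big(F^n(t)\big).
\]
Its height grows with $n$. This leaves room to translate a fold away from the orbit of $\kappa$, about which we know nothing.

\begin{Lemma}\label{lem:target}
Let $s$ be a bounded address, and let $t_0,\varepsilon>0$. For all large $n$ there is a holomorphic branch $\Psi$ of $E^{-n}$ on $V_n$ with the following properties.
\begin{enumerate}
\item[(a)] If $t\ge t_0$ and $z\in B_{8n}(F^n(t))$, then $|\Psi(z)-g_s(t)|<\varepsilon$.
\item[(b)] Let $t_r^*\le7n$ and $s'=s_1\ldots s_nr$. Then $t_{s'}<t_0$, and for all $t\ge t_0$,
\[
g_{s'}(t)=\Psi\big(g_r(F^n(t))\big)\qquad\text{and}\qquad|g_{s'}(t)-g_s(t)|<\varepsilon .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
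Put $z_j(t)=E^j(g_s(t))$ and $\delta_j=\inf_{t\ge t_0}|z_j(t)-\kappa|$. Each $\delta_j$ is positive, since $\kappa$ does not escape. By (\ref{eq:asymp}), $\delta_j\ge F^j(t_0)/2$ for large $j$.

Define $\varepsilon_n=9n$ and $\varepsilon_{j-1}=2\varepsilon_j/\delta_j$ for $j=n,\ldots,1$. Then $\max_{j<n}\varepsilon_j\to0$ as $n\to\infty$. So for large $n$ we have $\varepsilon_j<\min\{1,\varepsilon\}$ for $j<n$, and hence $\varepsilon_j<\delta_j/2$ for $1\le j\le n$.

Let $z\in B_{8n}(F^n(t))$. For large $n$, (\ref{eq:asymp}) gives $|z-z_n(t)|<\varepsilon_n$. Put $\Psi_n(z)=z$ and
\[
\Psi_{j-1}(z)=z_{j-1}(t)+\Log\frac{\Psi_j(z)-\kappa}{z_j(t)-\kappa}.
\]
Since $|\Log(1+x)|\le2|x|$ for $|x|\le1/2$, induction shows that $|\Psi_j(z)-z_j(t)|<\varepsilon_j$ and $E\circ\Psi_{j-1}=\Psi_j$. For fixed $z$, the allowed values of $t$ form an interval. The formula is continuous in $t$ and takes values in a discrete set, so it does not depend on $t$. Thus $\Psi=\Psi_0$ is holomorphic on $V_n$ and satisfies (a).

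For (b), take $n$ so large that $F^n(t_0)\ge14n+\log^+|\kappa|+4$. Then $t_{s'}\le F^{-n}(7n)<t_0$, and $g_r(F^n(t))\in B_{8n}(F^n(t))$ by (\ref{eq:asymp}). For $j<n$, the curve $\Psi_j(g_r(F^n(t)))$ is a continuous lift of the one with index $j+1$, and it stays within $1$ of $z_j(t)$. By descending induction, it equals $g_{\sigma^js'}(F^j(t))$.
\end{proof}

Let $C$ be as in Theorem~\ref{thm:approach} and put $u_0=2C+|\kappa|+4$. By translation, (\ref{eq:asymp}) holds for $t\ge u_0$ on every hair $g_{jr}$ with $j\in\Z$ and $t_r^*\le C$. We next produce arbitrarily long folds.

\begin{Lemma}\label{lem:fold}
For every $x>u_0+1$ there are a basic address $r$ with $t^*_r\le C$ and numbers $0<u_-<u_0<u_+$ such that $g_{0r}([u_-,u_+])$ is a crosscut of the half plane $\{\re z<x\}$.
\end{Lemma}

\begin{proof}
Let $\delta<1$ be small. By Theorem~\ref{thm:approach}, $|g_{r'}(u)-\kappa|<\delta$ for some $u>0$ and some basic $r'$ with $t_{r'}^*\le C$. By (\ref{eq:asymp}), $u<u_0$. Put $r=0r'$. Then $\re g_r(F^{-1}(u))<\log\delta$, and so
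\[
\re g_{0r}(F^{-2}(u))\ge\log\big(\log(1/\delta)-|\kappa|\big)>x
\]
if $\delta$ is small enough. On the other hand, $\re g_{0r}(u_0)<x$. Let $u_-$ and $u_+$ be the parameters nearest to $u_0$, on either side, at which $\re g_{0r}=x$.
\end{proof}

\begin{Proposition}\label{prop:return}
Let $s$ be a bounded address, let $0<t_0<t_1$ and let $\varepsilon>0$. For all large $n$ there are a basic address $r$ with $t_r^*\le C$, a number $t_-\in(0,t_0)$, and at least two values of $j\in\{0,\ldots,n+1\}$, such that $s'=s_1\ldots s_n\,j\,r$ has the following property. For every $t\in[t_0,t_1]$ there is $t'\in[t_-,t_0)$ with
\[
|g_{s'}(t')-g_s(t)|<\varepsilon .
\]
\end{Proposition}

\begin{proof}
Take $n$ so large that Lemma~\ref{lem:target} applies, $F^n(t_0)>u_0+1$, and $7n\ge\max\{C,2\pi(n+3)\}$. Apply Lemma~\ref{lem:fold} with $x=F^n(t_1)+1$.

The crosscuts $\Gamma_j=g_{jr}([u_-,u_+])=\Gamma_0+2\pi ij$ are pairwise disjoint. So the two endpoints of $\Gamma_j$ are less than $2\pi$ apart. Let $\Sigma_j$ be the vertical segment joining them. The Jordan curves $\Gamma_j\cup\Sigma_j$ are disjoint translates of each other, so they bound disjoint closed disks $O_j$. For at least two $j\in\{0,\ldots,n+1\}$, the disk $O_j$ contains none of the singular values $\kappa,E(\kappa),\ldots,E^{n-1}(\kappa)$ of $E^n$. Fix such a $j$.

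Let $u_*\in(u_-,u_0)$ be the first parameter after $u_-$ at which $\re g_{jr}=F^n(t_0)$. The arc $\Gamma^*=g_{jr}([u_-,u_*])$ lies in the strip $F^n(t_0)\le\re z\le x$ and joins its two sides. It starts within $2\pi+1$ of the height $2\pi j$, and it avoids the curves $g_{(j\pm2)r}([u_0,\infty))$. So $|\im z|\le2\pi(n+3)+1<8n$ on $\Gamma^*$. The same bound holds on $\Sigma_j$. Thus $\Sigma_j\cup\Gamma^*\subset V_n$.

Let $\Phi$ be the branch of $E^{-n}$ near $O_j$ that agrees with $\Psi$ at $g_{jr}(u_+)$. By uniqueness of lifts, $\Phi=\Psi$ along $\Sigma_j\cup\Gamma^*$. We have $u_+>x-1>F^n(t_0)$ and $t^*_{jr}\le7n$. So by Lemma~\ref{lem:target}(b), the identity
\[
\Phi(g_{jr}(u))=g_{s'}(F^{-n}(u))
\]
holds at $u=u_+$. Again by uniqueness of lifts, it holds on all of $[u_-,u_+]$.

Given $t\in[t_0,t_1]$, choose $u\in[u_-,u_*]$ with $\re g_{jr}(u)=F^n(t)$, and put $t'=F^{-n}(u)$. Then $g_{s'}(t')=\Psi(g_{jr}(u))$ is within $\varepsilon$ of $g_s(t)$, by Lemma~\ref{lem:target}(a). So the proposition holds with $t_-=F^{-n}(u_-)$.
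\end{proof}

\section{Geometry of hairs}\label{sec:geometry}

We now let $\kappa$ be arbitrary.

\begin{Theorem}\label{thm:main}
If $\kappa\in\J(E_\kappa)$, then uncountably many hairs of $E_\kappa$ limit on themselves.
\end{Theorem}

\begin{proof}
If $\kappa$ escapes, it is accessible, and this is \cite[Theorem 1.2]{R2}. Assume that it does not. We construct bounded addresses $s^k$, numbers $\tau_k\to0$ and integers $n_k\to\infty$. Start with any bounded address $s^1$, with $\tau_1=1/2$ and $n_0=0$.

Given $s^k$ and $\tau_k$, choose $n_k>n_{k-1}$ so large that Lemma~\ref{lem:target} and Proposition~\ref{prop:return} hold with $s=s^k$, $t_0=\tau_k$, $t_1=k$, $\varepsilon=1/k$ and $n=n_k$. We also require
\begin{equation}\label{eq:nk}
\max\{C,2\pi(n_k+1)\}\le7n_k,\qquad 2\pi(n_k+1)\le F^{\,n_k-n_{k-1}}(C).
\end{equation}
Let $r^k$, $j_k$ and $t_-$ be given by the proposition. Put
\[
s^{k+1}=s^k_1\ldots s^k_{n_k}\,j_k\,r^k,\qquad\tau_{k+1}=\min\{t_-,\tau_k/2\}.
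\]

Let $s$ be the address that agrees with each $s^k$ in its first $n_k$ entries. The address $\sigma^{n_k}s$ consists of $j_k$, an initial block of $r^k$, then $j_{k+1}$, an initial block of $r^{k+1}$, and so on. Since $t^*_{r^l}\le C$ and $j_l\le n_l+1$ for all $l$, (\ref{eq:nk}) gives $t^*_{\sigma^{n_k}s}\le7n_k$. By Lemma~\ref{lem:target}(b) we get $t_s<\tau_k$ for all $k$, so that $t_s=0$, and
\[
|g_s-g_{s^k}|<1/k\qquad\text{on }[\tau_k,\infty).
\]

Fix $t>0$. For large $k$ we have $t\in[\tau_k,k]$. So there is $t'_k\in[\tau_{k+1},\tau_k)$ with $|g_{s^{k+1}}(t_k')-g_{s^k}(t)|<1/k$. Hence
\[
|g_s(t_k')-g_s(t)|<3/k .
\]
As $t_k'\to0$, the hair $g_s$ limits on itself. There are two choices of $j_k$ at every stage, and different sequences of choices give different addresses.
\end{proof}

A \emph{straight brush} \cite{AO} is a certain kind of closed union of horizontal half lines in $\R\times(\R\setminus\mathbb Q)$. It is the topological model for $\J(E_\kappa)$ when $\kappa<-1$.

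\begin{Corollary}\label{cor:main}
For every $\kappa\in\C$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E_\kappa$ has an attracting or parabolic cycle.
\item[(b)] Every hair of $E_\kappa$ lands.
\item[(c)] $\I(E_\kappa)$ is homeomorphic to a subset of a straight brush.
\item[(d)] No hair of $E_\kappa$ limits on itself.
\end{enumerate}
\end{Corollary}

\begin{proof}
That (a) implies (b) and (c) is known; see \cite{R1}, together with \cite{BDD} and \cite{AO}. Clearly (b) implies (d). An injective curve in a straight brush runs monotonically along a horizontal line, so it is a homeomorphism onto its image. A hair that limits on itself is not, so (c) implies (d). Finally, if (a) fails then $\kappa\in\J(E_\kappa)$, and (d) fails by Theorem~\ref{thm:main}.
\end{proof}

\begin{Remark}
{\rm When $\kappa$ is accessible, the preimages of the hair that reaches it partition the plane. Rempe \cite{R2} uses this partition to verify the hypotheses of Curry's theorem \cite{C}, and concludes that the closures of his hairs are indecomposable continua. No such partition is available in general. We do not claim that the closures of the hairs in Theorem~\ref{thm:main} are always indecomposable.}
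\end{Remark}

\end{document}
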